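\documentclass[12pt,reqno]{amsart}

\usepackage{fullpage}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage{tikz}
\usetikzlibrary{cd}

\newtheorem{thmintro}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\del}{\partial}
\newcommand{\delbar}{\bar{\del}}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title{The double complex of a resolution of a finite quotient}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kasuya and Stelzig showed that the quotient of a compact complex $n$-fold by an abelian group of order $2^r3^s$ has a resolution whose double complex consists, up to bigraded quasi-isomorphism, of the invariant forms and a remainder resembling the double complex of an $(n-2)$-fold. We give a simple proof by bounding the multiplicities of zigzags from both sides. It requires neither an induction on the group nor a description of the resolution, and it applies to every finite group and every resolution.
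\end{abstract}

\maketitle

\section{Introduction}

The smooth $\C$-valued forms on a compact complex manifold $X$ make up a double complex $(A_X,\del,\delbar)$. Up to bigraded quasi-isomorphism, written $\simeq$, it is a finite direct sum of zigzags, and these determine the Fr\"olicher spectral sequence as well as the Hodge filtrations on de Rham cohomology. Simply connected manifolds with interesting zigzags are often obtained by dividing a known example by a finite group $G$ and resolving the singularities. One then needs to compare the double complex of the resolution with the complex $A_X^G$ of invariant forms.

This was done for individual quotients in \cite{ASTT20, ST22}. Kasuya and Stelzig \cite[Thm.~1]{KS23} obtained a formula for all abelian groups of order $2^r3^s$ and a particular resolution, and they asked how generally it holds. We give a simpler proof of their theorem, in which neither restriction plays a role.

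\begin{thmintro}\label{thm: main}
Let a finite group $G$ act holomorphically on a connected compact complex manifold $X$ of dimension $n$. Then $X/G$ has a resolution of singularities, and every resolution $\pi:Y\to X/G$ satisfies
\begin{equation}\label{eqn: main}
A_Y\simeq A_X^G\oplus R[1,1]
\end{equation}
for some $R$ which looks like the double complex of a compact complex manifold of dimension $n-2$. Moreover, $\pi$ induces an isomorphism $\pi_1(Y)\cong\pi_1(X/G)$.
\end{thmintro}

A resolution is a proper bimeromorphic holomorphic map from a complex manifold, and $(R[j,j])^{p,q}=R^{p-j,q-j}$. Following \cite{KS23}, a double complex \emph{looks like that of a compact complex manifold of dimension $k$} if it is concentrated in the square of bidegrees $[0,k]^2$ and
\begin{enumerate}
\item\label{it: sym} the multiplicities of its zigzags are invariant under the reflections in the lines $p=q$ and $p+q=k$,
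\item\label{it: corner} each of its zigzags that meets a corner of $[0,k]^2$ is a dot,
\item\label{it: even} in case $k=2$, all of its zigzags have odd length.
\end{enumerate}
If $X$ is disconnected, one applies the theorem to its components and their stabilizers. In the arXiv version of \cite{KS23}, the last assertion is printed with $\pi_1(X)$ in place of $\pi_1(X/G)$. Kummer surfaces show that this is a misprint, and the statement above is the one used in the applications there.

The proof in \cite{KS23} builds $Y$ by alternating blow-ups with quotients by groups of order $2$ or $3$. It rests on a computation in blow-up charts for each of these orders, the Chevalley--Shephard--Todd criterion, a comparison of invariant forms with forms on a smooth quotient, an equivariant blow-up formula, and an induction on $|G|$ that carries the remaining action along. The same strategy is followed in \cite{CST26} for another class of actions.

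None of these steps occurs below. The idea is that $R$ only has to be bounded, because conditions \eqref{it: corner} and \eqref{it: even} pass to direct summands, while \eqref{it: sym} passes to differences. Take any $Y$, and let $Z\to X$ be a sequence of blow-ups which makes the meromorphic map $X\dashrightarrow Y$ holomorphic. The group need not act on $Z$. Pulling back and pushing forward gives, for the multiplicity $m$ of any zigzag,
\begin{equation}\label{eqn: sandwich}
0\;\leq\; m(A_Y)-m(A_X^G)\;\leq\; m(A_Z)-m(A_X).
\end{equation}
The middle term defines $R[1,1]$, and the right-hand term is known from the ordinary blow-up formula. For the existence of $Y$ and $Z$ we use Hironaka's theorems, which the explicit construction in \cite{KS23} does without. We need them only as existence statements. The cohomology of $Y$ is controlled entirely by \eqref{eqn: sandwich}.

The individual tools are well known. Splitting a pullback by the pushforward of currents goes back to \cite{Wel74, DGMS75} and was applied to double complexes in \cite{Ste21b}. Invariant holomorphic forms are known to extend to resolutions \cite{Stb77}, and correspondences act on the Hodge cohomology of resolved quotients in \cite{CR11}. Zigzags are counted along blow-ups in \cite{Ste21}, to find bimeromorphic invariants near the boundary and the corners, and in \cite{HL26}, to compare $K$-equivalent manifolds. A square like \eqref{eqn: square} below serves to exclude SKT metrics in \cite[Lem.~4.3]{CST26}. The assertion on $\pi_1$ is known in greater generality \cite{Kol93, Tak03}, see also \cite{Ver00}. We include a direct proof, based on the principle from \cite{Arm68} that group elements with fixed points give contractible loops.

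\section{Preliminaries}

\subsection{Cohomology of compact complex manifolds}\label{sec: cohm}
For a double complex $A$, put $H(A):=H_{\del}(A)\oplus H_{\delbar}(A)$. All our double complexes are bounded and have $\dim H(A)<\infty$. We recall their structure from \cite{KQ20, Ste21, Ste25a}. There is a decomposition $A=A^{sq}\oplus A^{zig}$ into a sum of squares, on which $H$ vanishes, and a finite sum of zigzags. A zigzag is determined by the set of bidegrees it occupies, and it is a dot if it occupies only one. The multiplicity of each zigzag is independent of the decomposition. We write $m(A)$ for the family of these multiplicities, and we add and compare such families termwise.

A map $A\to B$ is a \emph{bigraded quasi-isomorphism} if it is bijective on $H$ or, equivalently, if the induced map $A^{zig}\to B^{zig}$ is an isomorphism. Thus $A\simeq B$ if and only if $m(A)=m(B)$. Also, every bigraded quasi-isomorphism has a quasi-inverse $B\to B^{zig}\cong A^{zig}\to A$, which induces the inverse map on $H$.

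\begin{lem}\label{lem: retract}
If a composition $A\to B\to A$ is bijective on $H$, then $m(A)\leq m(B)$.
\end{lem}
\begin{proof}
The induced composition $A^{zig}\to B\to A^{zig}$ is an isomorphism, so $A^{zig}$ is a direct summand of $B$.
\end{proof}

Let $M$ be a compact complex manifold of dimension $k$. As the terminology suggests, $A_M$ satisfies conditions \eqref{it: sym}--\eqref{it: even} of the introduction, see \cite[\S4]{Ste21}, \cite[\S2]{Ste25b}. If $C\subseteq M$ is a connected closed submanifold of codimension $c\geq 2$, the blow-up formula \cite{Ste21b} reads
\begin{equation}\label{eqn: blowup}
A_{Bl_CM}\simeq A_M\oplus\bigoplus_{j=1}^{c-1}A_C[j,j].
\end{equation}

\subsection{Forms and currents}
Let $h:M\to N$ be a surjective holomorphic map of degree $d$ between connected compact complex manifolds of equal dimension, and let $D_N$ be the double complex of currents on $N$. The formula
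\[
\langle h_*\alpha,\beta\rangle=\int_M\alpha\wedge h^*\beta
\]
defines a map of double complexes $h_*:A_M\to D_N$, and similarly over each open subset of $N$. The composition $h_*h^*$ is $d$ times the inclusion $A_N\to D_N$. By the Dolbeault lemma for currents, this inclusion is a bigraded quasi-isomorphism. Composing $h_*$ with a quasi-inverse, we get a map of double complexes
\[
h_!:A_M\to A_N\qquad\text{with}\qquad h_!h^*=d\ \text{ on }H(A_N).
\]

\subsection{Quotients and resolutions}
By Cartan's linearization lemma, each $x\in X$ is the centre of arbitrarily small coordinate balls $B$ on which the stabilizer $G_x$ acts unitarily and which satisfy $\sigma B\cap B=\emptyset$ for $\sigma\notin G_x$. We call these balls \emph{adapted}. The quotient $X/G$ is a normal compact complex space, and the contractible sets $B/G_x$ form a basis of its topology.

We use resolution of singularities and elimination of indeterminacy in the following standard form, see \cite{Hir64, Hir75, BM97}.

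\begin{thm}[Hironaka]\label{thm: Hironaka}
Every reduced compact complex space has a resolution. For every meromorphic map $\varphi:M\dashrightarrow N$ of compact complex manifolds, there is a finite composition $f:Z\to M$ of blow-ups with smooth centres such that $\varphi\circ f$ is holomorphic.
\end{thm}

\section{Proof of Theorem \ref{thm: main}}

We may assume that $G$ acts effectively. Let $\rho:X\to X/G$ be the projection and let $\pi:Y\to X/G$ be any resolution. Theorem \ref{thm: Hironaka}, applied to $\varphi:=\pi^{-1}\circ\rho$, gives a commutative square of holomorphic maps
\begin{equation}\label{eqn: square}
\begin{tikzcd}
Z\ar[r,"g"]\ar[d,"f"']&Y\ar[d,"\pi"]\\
X\ar[r,"\rho"']&X/G
\end{tikzcd}
\end{equation}
where $f$ is a composition of blow-ups in connected smooth centres of codimension at least two. Remove a $G$-invariant proper analytic subset from $X$, so that $G$ acts freely on the complement $U$, $f$ is an isomorphism over $U$, and $\pi$ is an isomorphism over $U/G$. We regard $U$ and $U/G$ also as open subsets of $Z$ and $Y$. They are dense and of full measure, and over $U/G$ the map $g$ is the covering $U\to U/G$. In particular,
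\[
f_!f^*=1\ \text{ on }H(A_X),\qquad g_!g^*=|G|\ \text{ on }H(A_Y).
\]
Finally, let $e:=|G|^{-1}\sum_{\sigma\in G}\sigma^*$ be the averaging projector on $A_X$, so that $A_X=A_X^G\oplus A'$ with $A':=\ker e$.

\begin{lem}\label{lem: key}\leavevmode
\begin{enumerate}
\item[(a)] The map $g_!f^*$ vanishes on $A'$.
\item[(b)] For each $a\in H(A_X^G)$ there is a class $b\in H(A_Y)$ with $f^*a=g^*b$ in $H(A_Z)$.
\end{enumerate}
\end{lem}
\begin{proof}
(a) For $\beta\in A_Y$, the form $g^*\beta$ is $G$-invariant on $U$. So for $\alpha\in A'$,
\[
\langle g_*f^*\alpha,\beta\rangle=\int_U\alpha\wedge g^*\beta=\int_U(e\alpha)\wedge g^*\beta=0.
\]

(b) By conjugation, it suffices to treat $a\in H^{p,q}_{\delbar}(A_X^G)=H^q(X,\Omega^p_X)^G$. Cover $X$ by $G$-invariant Stein open sets $W_i$, for instance by orbits of adapted balls. By Leray's theorem and averaging, $a$ is represented by a \v{C}ech cocycle $(\alpha_I)$ of invariant holomorphic $p$-forms on the intersections $W_I$. On $\pi^{-1}(W_I/G)$, put
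\[
\beta_I:=|G|^{-1}g_*f^*\alpha_I.
\]
This is a $\delbar$-closed current of bidegree $(p,0)$, hence a holomorphic form. Over $U/G$ it is the form to which $\alpha_I$ descends. By density, $(\beta_I)$ is a cocycle for the cover $\{\pi^{-1}(W_i/G)\}$ of $Y$, and $g^*\beta_I=f^*\alpha_I$. The Dolbeault isomorphism commutes with pullbacks, so we may take for $b$ the class of $(\beta_I)$.
\end{proof}

\begin{lem}\label{lem: bounds}
One has $m(A_X^G)\leq m(A_Y)$ and $m(A_Y)+m(A')\leq m(A_Z)$.
\end{lem}
\begin{proof}
Consider the compositions
\begin{gather*}
A_X^G\xrightarrow{\ g_!f^*\ }A_Y\xrightarrow{\ ef_!g^*\ }A_X^G,\\
A_Y\oplus A'\xrightarrow{\ g^*+f^*\ }A_Z\xrightarrow{\ (g_!,\,(1-e)f_!)\ }A_Y\oplus A'.
\end{gather*}
With $a$ and $b$ as in Lemma \ref{lem: key}(b), the first one acts on $H$ by
\[
a\longmapsto g_!g^*b=|G|\,b\longmapsto |G|\,ef_!f^*a=|G|\,a.
\]
By Lemma \ref{lem: key}(a), the second one acts on $H$ by a triangular matrix with diagonal entries $|G|$ and $1$. So Lemma \ref{lem: retract} applies to both.
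\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: main}: the double complex]
Since $m(A')=m(A_X)-m(A_X^G)$, Lemma \ref{lem: bounds} is exactly \eqref{eqn: sandwich}. Let $R$ be the direct sum of zigzags with
\[
m(R[1,1])=m(A_Y)-m(A_X^G).
\]
Then $A_Y\simeq A_X^G\oplus R[1,1]$, and it remains to check the conditions on $R$.

By \eqref{eqn: sandwich} and \eqref{eqn: blowup}, every zigzag of $R[1,1]$ occurs in some $A_C[j,j]$, where $C$ is a compact complex manifold of dimension $n-c$ and $1\leq j\leq c-1$. This complex is concentrated in the square
\[
[j,\,n-c+j]^2\subseteq[1,\,n-1]^2.
\]
Hence $R$ is concentrated in $[0,n-2]^2$. A corner of the larger square which lies in the smaller one is a corner of the smaller one too, and there $A_C[j,j]$ has no zigzags other than dots. This gives condition \eqref{it: corner}. If $n=4$, then $\dim C\leq 2$, so the Fr\"olicher spectral sequence of $C$ degenerates at $E_1$ and $A_C$ has no zigzags of even length. This gives condition \eqref{it: even}.

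Conjugation and Serre duality make $m(A_Y)$ invariant under $(p,q)\mapsto(q,p)$ and $(p,q)\mapsto(n-p,n-q)$. The same holds for $m(A_X^G)$. Indeed, $G$ commutes with conjugation, and the bigraded quasi-isomorphism $\alpha\mapsto\int_X\alpha\wedge(\,\cdot\,)$ from $A_X$ to its dual is $G$-equivariant, so it induces one from $A_X^G$ to its dual. The difference $m(R[1,1])$ inherits both symmetries, which gives condition \eqref{it: sym}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: main}: the fundamental group]
It suffices to show that $V:=\pi^{-1}(B/G_x)$ is connected and simply connected for every adapted ball $B$. For then each locally constant sheaf of sets on $Y$ is constant on each $V$, so that $\pi_*$ and $\pi^{-1}$ are mutually inverse equivalences between the coverings of $Y$ and those of $X/G$.

Put $B^\circ:=B\cap U$. The connected set $B^\circ/G_x$ is the complement of a nowhere dense analytic subset of the manifold $V$. So $V$ is connected and $\pi_1(B^\circ/G_x)\to\pi_1(V)$ is surjective. Let $K$ be its kernel, and consider the exact sequence
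\[
1\longrightarrow\pi_1(B^\circ)\longrightarrow\pi_1(B^\circ/G_x)\longrightarrow G_x\longrightarrow 1.
\]
The map $B^\circ\to V$ factors through $f^{-1}(B)$, which is simply connected because it arises from a ball by blow-ups with smooth centres. Thus $\pi_1(B^\circ)\subseteq K$, and we are done once we know that $K$ maps onto $G_x$.

Let $\sigma\in G_x$ have order $\ell$. In suitable unitary coordinates, $\sigma=\diag(\zeta^{a_1},\dots,\zeta^{a_n})$ with $\zeta=\exp(2\pi i/\ell)$ and all $a_j\geq 1$. Choose $u\in B^\circ$ and set
\[
\gamma(t):=(t^{a_1}u_1,\dots,t^{a_n}u_n)\quad\text{for }|t|\leq 1,\qquad\text{so that}\qquad\gamma(\zeta t)=\sigma\gamma(t).
\]
As $\gamma(1)\in U$, the identity theorem gives an $\varepsilon>0$ with $\gamma(t)\in B^\circ$ for $0<|t|\leq\varepsilon$. A meromorphic map on a disc has no points of indeterminacy, so $\varphi\circ\gamma$ extends holomorphically over $0$, with values in $V$. Being invariant under $t\mapsto\zeta t$, it has the form $\delta(t^\ell)$ for a disc $\delta:\{|s|\leq\varepsilon^\ell\}\to V$. The boundary of $\delta$ is a loop in $B^\circ/G_x$ which is contractible in $V$ and lifts to a path from $\gamma(\varepsilon)$ to $\sigma\gamma(\varepsilon)$. Joining $\gamma(\varepsilon)$ to the base point of $B^\circ$, we obtain an element of $K$ that maps to $\sigma$.
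\end{proof}

\begin{rem}
If $X/G$ is smooth, one may take $Y=X/G$ and $Z=X$. Then \eqref{eqn: sandwich} gives $A_{X/G}\simeq A_X^G$, which is one of the ingredients of the proof in \cite{KS23}. In general, \eqref{eqn: sandwich} only bounds $R$. To compute $R$ in an example, one still needs an explicit resolution, such as those of \cite{KS23, CST26}.
\end{rem}

\section{Applications of Theorem \ref{thm: main}}

The properties studied in \cite{KS23} are restrictions on the lengths of zigzags. The $\del\delbar$-property allows only length $1$, the page-$1$-$\del\delbar$-property allows lengths $1$ and $2$, and the $dd^c+3$-property allows lengths $1$ and $3$. The condition $E_r=E_\infty$ excludes the even lengths $\geq 2r$.

\begin{cor}
In the situation of Theorem \ref{thm: main}, each of these four properties passes from $A_Y$ to $A_X^G$. If $n\leq 3$, each of them also passes from $A_X^G$ to $A_Y$. If $n=4$, the last two do.
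\end{cor}
\begin{proof}
The first claim follows from $m(A_X^G)\leq m(A_Y)$. Up to shifts, the zigzags of $R$ occur in compact complex manifolds of dimension at most $n-2$. Points and curves have only dots, and surfaces have only zigzags of lengths $1$ and $3$, see \cite{SW24}.
\end{proof}

In particular, Constructions 1--3 of \cite{KS23} can be carried out with any resolution of the quotients considered there.

\end{document}
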